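\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Main Result}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\Exit}{\operatorname{Exit}}
\newcommand{\Hol}{\operatorname{HoLink}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Map}{\operatorname{Map}}
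\newcommand{\sd}{\operatorname{sd}}
\newcommand{\bl}{\operatorname{bl}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\src}{\mathrm{src}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\Cat}{\mathbf{Cat}_\infty}
\newcommand{\eps}{\varepsilon}

\title{Exit-path categories of smoothly stratified spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ayala, Francis and Rozenblyum conjectured that the exit-path categories of smoothly stratified spaces are the finite $\infty$-categories in which every endomorphism is invertible. We determine the correct answer for compact smoothly stratified spaces with corners. Their homotopy theory embeds fully faithfully into $\infty$-categories. An $\infty$-category with invertible endomorphisms lies in the image if and only if its space of objects and its local links are homotopy finite and a single class with coefficients in Waldhausen's smooth Whitehead spectrum vanishes. The same conditions characterize the full subcategories of exit-path categories of compact Whitney stratified sets. Up to retracts the obstruction disappears, and finite domination is the only remaining condition. In particular, compact Whitney stratified, conically smooth and $C^0$-stratified spaces have the same exit-path categories up to retracts.
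\end{abstract}

Every finite homotopy type contains a compact smooth manifold with boundary, and continuous families of maps between such manifolds can be smoothed. These two facts identify the homotopy theory of compact manifolds with that of finite $\infty$-groupoids. For the stratified sets of Whitney, Thom and Mather (see \cite{Thom,Mather}), the role of the fundamental $\infty$-groupoid is played by the exit-path category $\Exit(X)$ of MacPherson and Lurie \cite[App.~A]{HA}. Its objects are parametrized by the strata of $X$, and its non-invertible morphisms by the homotopy links of \cite{Quinn}. It is \emph{layered}, meaning that all of its endomorphisms are invertible.

The topological side of this correspondence is now well understood \cite{Douteau,Haine,DW}. Waas computed the generalized homotopy links of stratified cell complexes in \cite{WaasLinks}. He used this in \cite{WaasHH} to present layered $\infty$-categories by a semimodel category of stratified spaces in which Whitney stratified sets are bifibrant. However, the space which this theory associates with an $\infty$-category is only a cell complex, and the question of which $\infty$-categories come from geometry remains open. In \cite[Conj.~0.0.8]{AFR}, the answer was conjectured to be the finite layered ones. There is also a foundational issue, raised in \cite[Sec.~1]{WaasHH}. The smooth stratified homotopy hypothesis of \cite{AFR} needs a category of smooth stratified spaces \emph{with corners}, since it has to contain the stratified simplices, and the category of \cite{AFT} does not provide these.

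The goal of this article is to set up such a category, to prove the stratified homotopy hypothesis for it, and to compute the essential image. We encode a compact smoothly stratified space by its resolution. This is a family of compact manifolds with corners, one for each stratum, with faces that fiber over the manifolds of the lower strata. We allow further faces which do not fiber. Maps are smooth and commute with the fibrations. This gives an $\infty$-category $\Sm$ (Definition~\ref{def:Sm}) which contains models for the stratified simplices and for all compact Whitney stratified sets.

To describe the image, consider for an $\infty$-category $\C$ the source map
\[
\src\colon \C_1\to \C_0
\]
from its space of morphisms to its space of objects. For $\C=\Exit(X)$, the base is the disjoint union of the strata, and the fiber over $x$ consists of a point and the strata of the link of $x$. To any fibration $\pi\colon E\to B$ with homotopy finite base and fibers, Dwyer, Weiss and Williams \cite{DWW} assign a parametrized Euler characteristic in $A$-theory. It has an image
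\[
w(\pi)\in \pi_0\,\Gamma\big(B;\,b\mapsto \Wh^{\mathrm{Diff}}(E_b)\big)
\]
in the sections of the fiberwise smooth Whitehead spectrum. We call $\C$ \emph{geometric} if
\begin{enumerate}
\item[(G1)] $\C$ is layered;
\item[(G2)] $\C_0$ and the fibers of $\src$ are homotopy finite;
\item[(G3)] $w(\src)=0$.
\end{enumerate}

\begin{main}[Theorem~\ref{thm:ff} and Corollary~\ref{cor:image}]\label{main:A}
The functor $\Exit\colon\Sm\to\Cat$ is fully faithful. Its essential image consists precisely of the geometric $\infty$-categories.
\end{main}

Conditions (G2) and (G3) involve neither the target map nor the composition of $\C$. Thus, however many strata there are, composition and all of its coherences can be realized smoothly without further obstruction. Both conditions can fail for finite layered $\infty$-categories, so the conjectured description of the image does not hold. For (G2) this was observed in \cite[Sec.~2]{Volpe}. Condition (G3) can fail even when all strata and local links are finite and simply connected, and it can fail for compact topological pseudomanifolds (Section~\ref{sec:examples}).

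The same condition answers a question about classical stratified sets, in which neither corners nor smooth maps appear.

\begin{main}[Theorem~\ref{thm:full} and Proposition~\ref{prop:closing}]\label{main:B}
An $\infty$-category $\C$ is equivalent to a full subcategory of the exit-path category of a compact Whitney stratified set if and only if it is geometric. In this case there is also, for every $k$, a compact Whitney stratified set $Y$ with a functor $\Exit(Y)\to\C$ which has a section and induces an equivalence of homotopy $k$-categories.
\end{main}

Finally, we identify the idempotent completion of the classical theory.

\begin{main}[Theorem~\ref{thm:retract}]\label{main:C}
For an $\infty$-category $\C$, the following are equivalent.
\begin{enumerate}
\item $\C$ is layered, and $\C_0$ and the fibers of $\src$ are finitely dominated.
\item $\C$ is a retract of the exit-path category of a compact Whitney stratified set.
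\item $\C$ is a retract of the exit-path category of a compact conically smooth stratified space.
\item $\C$ is a retract of the exit-path category of a compact $C^0$-stratified space.
\end{enumerate}
\end{main}

The implication from (4) to (1) is due to Volpe \cite{Volpe}, and Main Result~\ref{main:C} is a converse to his finiteness theorem. The obstruction theory for a single fibration is taken from \cite{DWW,CG,KW}. What we add is a construction which assembles unrelated smoothings of the pairwise links into one smoothly stratified space. For two strata, the recovery of exit paths from the link and its two structure maps was studied in \cite{Tetik}, and obstructions to bundle neighborhoods in a given topological stratified space were studied in \cite{HTWW}.

Two limits of these results should be pointed out. First, the full faithfulness in Main Result~\ref{main:A} is the analogue of the statement in \cite{AFR} for our class of maps. We do not prove the approximation conjecture \cite[Conj.~1.5.1]{AFT} for conically smooth maps. Second, we do not decide when $\C$ is the entire exit-path category of a compact Whitney stratified set without corners. For a single stratum this asks which homotopy types contain a closed smooth manifold, and questions of that kind belong to surgery theory (see \cite{BQ,Weinberger}).

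\subsection{Overview of the article}
Suppose that there are two strata, modeled by compact manifolds $B$ and $W$, and that the link is a smooth bundle $E\to B$. To realize a map $E\to W$, one thickens $W$ until a thickening of $E$ fits into its boundary, and then collapses the fibers over $B$. With more strata, this has to be done in families, and relative to corners that have already been built. We proceed as follows.
\begin{enumerate}
\item In Section~\ref{sec:basic} we introduce \emph{fibered manifolds}. Using \cite{WaasLinks}, we show that their corners are the generalized homotopy links of the associated stratified space. This yields the necessity of (G1)--(G3).
\item The diagram of corners is cofibrant and fibrant for a Reedy structure in which inclusions of faces raise the degree and bundle projections lower it. In Section~\ref{sec:ff} we use this to smooth maps one corner at a time, which proves full faithfulness.
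\item Section~\ref{sec:real} contains the realization theorem. We cut the required manifolds out of Euclidean orthants by inequalities. The key step is the extension of such inequalities from the boundary of an orthant to its interior, with prescribed fiberwise homotopy type (Lemma~\ref{lem:extension}).
\item In Section~\ref{sec:whitney} we map the result to Euclidean space by a polynomial map and verify Whitney's condition. We then remove the unfibered faces and deduce Main Results~\ref{main:B} and~\ref{main:C}.
\end{enumerate}

\section{Basic notions: From fibered corners to exit paths}\label{sec:basic}
We first recall how layered $\infty$-categories are described by diagrams of spaces. We then introduce fibered manifolds, compute their homotopy links, and collect what we need about smoothings of fibrations.

\subsection{Language and notation}

\begin{notation}
Spaces are compactly generated and carry the Quillen model structure. Manifolds are smooth, may be empty, and may have components of different dimensions. The letter $P$ denotes a finite poset.
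\begin{itemize}
\item A \emph{flag} is a nonempty chain in $P$. Ordered by inclusion, the flags form a poset $\sd(P)$. For $q>\max I$ we write $Iq=I\cup\{q\}$.
\item A \emph{$P$-diagram} $D$ is a functor from $\sd(P)^\op$ to spaces. We write $D_I$, $D_p$, $D_{pq}$ and so on for its values, and put $D_\emptyset=*$. Weak equivalences of diagrams are defined objectwise.
\item $|\Delta^I|$ is the simplex with vertex set $I$, stratified by the largest vertex with nonzero barycentric coordinate. For a $P$-stratified space $X$, the \emph{generalized homotopy link} $\Hol_I(X)$ is the space of stratum-preserving maps $|\Delta^I|\to X$. These spaces form a $P$-diagram $\Hol(X)$.
\end{itemize}
\end{notation}

\begin{recollection}[{\cite[Thm.~2.7.4]{BGH}, \cite[Thm.~1.1.7]{Haine}}]\label{rec:dec}
A $P$-diagram $D$ is a \emph{d\'ecollage} if $D_{Iq}\to D_I\times^h_{D_p}D_{pq}$ is a weak equivalence whenever $p=\max I<q$. In this case,
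\[
[k]\mapsto \bigsqcup_{a\colon [k]\to P}D_{\operatorname{im}a}
\]
is a complete Segal space, that is, an $\infty$-category $\C(D)$. This construction is an equivalence from the $\infty$-category of d\'ecollages to that of $\infty$-categories with a conservative functor to $P$. The inverse sends $\C$ to $I\mapsto\Map_{/P}(I,\C)$. We call the homotopy fibers of the maps $D_{pq}\to D_p$ the \emph{local links}.

If the simplicial set $\Sing_P(X)$ of stratified singular simplices is a quasi-category, we denote it by $\Exit(X)$. Its d\'ecollage is then $\Hol(X)$. This applies to conically stratified spaces \cite[Thm.~A.6.4]{HA}.
\end{recollection}

The following Reedy structure is adapted to the geometry of resolutions.

\begin{construction}\label{con:reedy}
For flags $J\subset I$, the arrow $I\to J$ of $\sd(P)^\op$ factors uniquely as a \emph{truncation} $I\to I_{\le\max J}$, followed by an arrow which keeps the maximum. Choose an order-preserving bijection $\ell\colon P\to\{1,\dots,n\}$ and put $\deg I=n\,\ell(\max I)-|I|$. Nontrivial truncations lower the degree, and nontrivial arrows of the second kind raise it. Hence $\sd(P)^\op$ is a Reedy category. The latching object $L_ID$ is the colimit of the $D_J$ with $J\supsetneq I$ and $\max J=\max I$. The matching object at $Iq$ is $D_I$, where $I$ may be empty. In particular, $D$ is Reedy fibrant if and only if all maps $D_{Iq}\to D_I$ are Serre fibrations. The space of natural maps from a Reedy cofibrant to a Reedy fibrant diagram is the derived mapping space \cite[Ch.~15]{Hirschhorn}.
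\end{construction}

\subsection{Fibered manifolds}
A \emph{face} of a manifold with corners is a disjoint union of embedded boundary hypersurfaces. The next definition is a version of the iterated fibration structures of \cite[Sec.~2]{ALMP} in which not every face has to fiber.

\begin{definition}\label{def:fibered}
A \emph{fibered $P$-manifold} $M$ consists of compact manifolds with corners $M_q$, for $q\in P$, together with faces $M_{pq}\subset M_q$ and smooth fiber bundles $\pi_{pq}\colon M_{pq}\to M_p$, for $p<q$, such that the following holds.
\begin{enumerate}
\item $M_{oq}\cap M_{pq}$ is empty if $o$ and $p$ are incomparable. If $o<p$, it equals $\pi_{pq}^{-1}(M_{op})$, and $\pi_{oq}=\pi_{op}\pi_{pq}$ on it.
\item The faces admit compatible collars $M_{pq}\times[0,2)\subset M_q$, which we call \emph{$p$-collars} and whose second coordinate we denote by $t_p$.
\end{enumerate}
Compatibility means three things. The collars commute, so that those with $p\in S$ intersect in $(\bigcap_{p\in S}M_{pq})\times[0,2)^S$. For $o<p$, the $o$-collar in $M_{pq}$ is the preimage of the $o$-collar in $M_p$, and $\pi_{pq}$ has the form $\pi_{pq}\times 1$ on it. For $p<r<q$, the map $\pi_{pq}$ is independent of $t_r$.

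We call $M$ \emph{closed} if $\partial M_q=\bigcup_{p<q}M_{pq}$ for all $q$. We call it \emph{refined} if all $M_p$ are nonempty and connected and all $M_{pq}$ are nonempty.
\end{definition}

\begin{construction}\label{con:corners}
For a flag $I$ with maximum $q$, let $M_I\subset M_q$ be the intersection of the faces $M_{pq}$ with $p\in I\setminus\{q\}$. The inclusions and the projections make this a $P$-diagram, again denoted $M$. For $p=\max I$, the map $M_{Iq}\to M_I$ is the restriction of the bundle $\pi_{pq}$. Hence $M$ is a Reedy fibrant d\'ecollage. It is also Reedy cofibrant, since $L_IM$ is a union of faces of $M_I$. We put
\[
\Exit(M):=\C(M).
\]
The \emph{blow-down} $\bl(M)$ is the quotient of $\bigsqcup_qM_q$ by the relations $x\sim\pi_{pq}(x)$. It is a $P$-stratified space with strata $M_q\setminus\bigcup_{p<q}M_{pq}$.
\end{construction}

\begin{example}
Let $P=[n]$ and $M_q=[0,1]^q$, with coordinates $x_0,\dots,x_{q-1}$. Put $M_{pq}=\{x_p=0\}$ and let $\pi_{pq}$ retain the first $p$ coordinates. The blow-down is the stratified $n$-simplex. For $n>0$ this fibered manifold is not closed.
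\end{example}

\begin{recollection}\label{rec:whitney}
A \emph{compact Whitney stratified set} is a compact subset $Y$ of a Euclidean space, with a finite partition into submanifolds satisfying Whitney's condition (b). The components of the pieces are finite in number and satisfy the frontier condition \cite[II.5]{GWPL}. We regard $Y$ as stratified by their poset $P$. It is then conically stratified \cite{Mather}, and even conically smooth \cite{NV}.

Moreover, $Y$ is isomorphic, as a stratified space, to the blow-down of a closed refined fibered $P$-manifold. One obtains $M_q$ by removing from $Y_q$ small open tubes around the lower strata. The maps $\pi_{pq}$ are the tube projections, and the collars come from a family of lines in the sense of \cite{Goresky}. See \cite{Thom}, \cite[Ch.~6]{Verona} and \cite[Sec.~2]{ALMP}.
\end{recollection}

\begin{construction}\label{con:collapse}
Fix compatible collars on $M$. For $0<\eps\le1$, choose a smooth function $\lambda\colon[0,2)\to[0,2)$ which vanishes on $[0,\eps]$, maps $[\eps,2)$ homeomorphically onto $[0,2)$, and is the identity near $2$. Applying $\lambda$ to all collar coordinates defines a smooth natural map $\kappa_\eps\colon M\to M$. Interpolating linearly between $\lambda$ and the identity gives a smooth natural homotopy from $1_M$ to $\kappa_\eps$.

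A map defined on $M_I$ is \emph{$\eps$-collared} if it is independent of $t_r$ on $\{t_r\le\eps\}$, for each collar coordinate $t_r$. Equivalently, it factors through the quotient map $\kappa_\eps\colon M_I\to M_I$.
\end{construction}

\subsection{Homotopy links of a blow-down}
We now check that $\Exit(M)$ deserves its name. The functor $\Hol$ has a left adjoint $D\mapsto|D|=\int^I D_I\times|\Delta^I|$.

\begin{lemma}\label{lem:unit}
Let $D$ be a $P$-diagram of compact polyhedra and continuous maps. Then $|D|$ is a stratified cell complex, and the unit $D\to\Hol|D|$ is a weak equivalence.
\end{lemma}

\begin{proof}
We use induction on the number of flags at which $D$ is nonempty. Let $I$ be a maximal such flag, and obtain $D'$ from $D$ by replacing $D_I$ with $\emptyset$. Let $h_I$ be the diagram represented by $I$, and let $\partial h_I$ be obtained from it in the same way. Then $D$ is the pushout of
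\[
D'\longleftarrow D_I\times\partial h_I\longrightarrow D_I\times h_I,
\]
and this is a homotopy pushout at every flag. Its realization attaches $D_I\times|\Delta^I|$ to the stratified cell complex $|D'|$ along the subcomplex $D_I\times|\partial\Delta^I|$. By \cite[Main Result~B]{WaasLinks}, each $\Hol_J$ sends a pushout of stratified cell complexes along the inclusion of a subcomplex to a homotopy pushout. It therefore suffices to treat the three displayed diagrams. The first two are covered by induction. For the third, we have
\[
\Hol_J(D_I\times|\Delta^I|)=\Map(|\Delta^J|,D_I)\times\Hol_J|\Delta^I|.
\]
The last factor is convex, and it is nonempty precisely if $J\subset I$.
\end{proof}

\begin{proposition}\label{prop:links}
For every fibered $P$-manifold $M$, there is an isomorphism of stratified spaces $\bl(M)\cong|M|$, and hence a weak equivalence $M\to\Hol(\bl M)$. In particular, $\Exit(M)\simeq\Exit(\bl M)$ whenever the right-hand side is defined.
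\end{proposition}

\begin{proof}
For $x\in M_q$, let $I=\{p_0<\dots<p_k=q\}$ consist of $q$ and of those $p$ for which $t_p(x)$ is defined and at most $1$. Then $\kappa_1(x)\in M_I$. Put $t_q=0$ and send $x$ to
\[
[\kappa_1(x),u]\in|M|,\qquad u_j=t_{p_0}\cdots t_{p_{j-1}}(1-t_{p_j}).
\]
If $t_{p_j}=1$, then $u_j=0$, and omitting $p_j$ from $I$ gives the same point. The map is therefore continuous. If $t_{p_j}=0$ and $j<k$, then $u$ is supported on $\{p_0,\dots,p_j\}$, and $x$ has the same image as $\pi_{p_jq}(x)$. We obtain a stratum-preserving map $\bl(M)\to|M|$.

The points of the $q$-stratum with $t_p<1$ precisely for $p\in I\setminus\{q\}$ are mapped bijectively onto $M_I\times\operatorname{int}|\Delta^I|$. These sets partition $|M|$. A continuous bijection from a compact space to a Hausdorff space is a homeomorphism. The remaining claims follow from Lemma~\ref{lem:unit} and Recollection~\ref{rec:dec}.
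\end{proof}

\subsection{Smoothable fibrations}

\begin{definition}
A map $E\to B$ with homotopy finite target is \emph{smoothable} if it is weakly equivalent to a fiber bundle over a finite complex whose fibers are compact manifolds, possibly with boundary, and whose structure groups are their diffeomorphism groups.
\end{definition}

Allowing corners in the fibers gives the same notion, since corners can be rounded fiberwise.

\begin{recollection}\label{rec:dww}
Recall that $\Wh^{\mathrm{Diff}}(F)$ is the cofiber of the unit $\Sigma^\infty_+F\to A(F)$. Let $\pi\colon E\to B$ be a fibration with homotopy finite base and fibers. The retractive spaces $E_b\times S^0$ over the fibers define a section of $b\mapsto A(E_b)$, and $w(\pi)$ is the class of the induced section of $b\mapsto\Wh^{\mathrm{Diff}}(E_b)$. We use the following three results.
\begin{enumerate}
\item The fibration $\pi$ is smoothable if and only if $w(\pi)=0$. This is the smooth Riemann--Roch theorem of \cite{DWW}, together with its converse \cite[Sec.~12]{DWW}.
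\item The fibration $E\times S^1\to B$ is always smoothable \cite[Sec.~1]{KW}. With a larger torus in place of $S^1$, this goes back to \cite{CG}.
\item If $F$ is finitely dominated, then $F\times S^1$ is homotopy finite \cite{MMather}.
\end{enumerate}
\end{recollection}

\begin{lemma}\label{lem:geometric}
The geometric $\infty$-categories have the following properties.
\begin{enumerate}
\item For a d\'ecollage $D$, the $\infty$-category $\C(D)$ is geometric if and only if all $D_p$ are homotopy finite and all maps $D_{pq}\to D_p$ are smoothable.
\item $\Exit(M)$ is geometric for every fibered manifold $M$.
\item Full subcategories of geometric $\infty$-categories are geometric.
\end{enumerate}
\end{lemma}

\begin{proof}
By Recollection~\ref{rec:dww}, a layered $\infty$-category is geometric if and only if $\C_0$ is homotopy finite and $\src$ is smoothable. Smoothability is preserved by finite disjoint unions, and by restriction to unions of components of the base and of the total space. This proves (3). It also proves (1), because $\C(D)$ is layered and its source map over $D_p$ is $D_p\sqcup\bigsqcup_{q>p}D_{pq}\to D_p$. Claim (2) follows from (1).
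\end{proof}

Note that the isomorphism classes of objects of a layered $\infty$-category $\C$ form a poset, and that the functor from $\C$ to this poset is conservative. If $\pi_0\C_0$ is finite, then $\C$ is thus of the form $\C(D)$, with all $D_p$ connected and all $D_{pq}$ nonempty.

\section{The homotopy theory of fibered manifolds}\label{sec:ff}
Fibered manifolds are Reedy cofibrant and fibrant, so the continuous natural maps between them already form the correct mapping spaces. In this section we show that the smooth ones do as well.

\subsection{Smooth approximation}
Let $M$ be a fibered $P$-manifold. Let $N$ be a $P$-diagram of manifolds with corners and smooth maps, in which every $N_{Iq}\to N_I$ is a smooth fiber bundle. For a manifold $S$ without boundary, let $\mathcal F^\infty(S)\subset\mathcal F^0(S)$ be the sets of smooth and of continuous natural maps $S\times M\to N$. With $\Delta^k_e=\{u\in\R^{k+1}\mid\sum u_j=1\}$, we put
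\[
\Map^\infty(M,N)=\mathcal F^\infty(\Delta^\bullet_e).
\]
Restriction to the standard simplices is a weak equivalence from $\mathcal F^0(\Delta_e^\bullet)$ to the singular complex of the space of natural maps $M\to N$. By Construction~\ref{con:reedy}, the latter is the derived mapping space.

\begin{proposition}\label{prop:approx}
The inclusion $\Map^\infty(M,N)\to\mathcal F^0(\Delta^\bullet_e)$ is a weak equivalence.
\end{proposition}

\begin{proof}
Both $\mathcal F^\infty$ and $\mathcal F^0$ are sheaves on manifolds. By the relative surjectivity criterion \cite[Prop.~2.18]{MW}, it suffices to prove the following. If $f\in\mathcal F^0(S)$ is smooth over a neighborhood of a closed set $S_0\subset S$, then $f$ is homotopic to a smooth map, relative to a neighborhood of $S_0$.

Choose a closed neighborhood $S_1$ of $S_0$ near which $f$ is smooth, and put $S'=S\setminus S_1$. Choose a smooth function $u\colon S\to[0,1]$ which vanishes near $S_0$ and equals $1$ on $S'$. Precompose $f(s,-)$ with stage $u(s)$ of the homotopy from $1_M$ to $\kappa_1$. After this change, the following holds for some $\eps>0$:
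\begin{equation}\label{eq:invariant}
f\text{ is smooth over a neighborhood of }S_1\text{ and }\eps\text{-collared over }S'.
\end{equation}
List the flags in order of increasing degree, and suppose that $f_J$ is smooth for all $J$ preceding $I$. We make $f_I$ smooth, keeping these $f_J$ and retaining \eqref{eq:invariant} with $\eps/2$ in place of $\eps$.

Let $S_2$ be a closed neighborhood of $S_1$ which is a submanifold of codimension zero and near which $f$ is smooth. Put $I'=I\setminus\{\max I\}$. The map $f_{I'}$ is smooth, so $f_I$ is a section of a smooth bundle, namely the pullback of $N_I\to N_{I'}$. On $S'\times\{t_r<\eps\}$, for $r\notin I$, it factors through the collar projection and the smooth map $f_{I\cup\{r\}}$. Thus $f_I$ is smooth near the closed subset
\[
T=\big((S_2\cap S')\times M_I\big)\cup\bigcup_{r\notin I}\big(S'\times\{t_r\le\eps/2\}\big)
\]
of $S'\times M_I$. By the usual approximation theorem, it is homotopic through sections, relative to $T$, to a smooth section. Corners in the fibers cause no difficulty, since the fibers have convex charts.

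Together with the constant homotopies at the preceding flags, this is a natural $\eps/2$-collared homotopy over $S'$. Factor it, and $f$, through $\kappa_{\eps/2}$. We extend the factored homotopy to the remaining flags $J$, one at a time, keeping it constant over $S_2$. This is possible because $L_JM\to M_J$ is a cofibration and $N_J\to N_{J\setminus\{\max J\}}$ is a fibration. Finally, we compose with $\kappa_{\eps/2}$ again and extend by the constant homotopy over $S_1$. This completes the inductive step.
\end{proof}

\subsection{Full faithfulness}
For a map of posets $\alpha\colon P\to Q$ and a fibered $Q$-manifold $N$, put $(\alpha^*N)_I=N_{\alpha(I)}$. Each map $(\alpha^*N)_{Iq}\to(\alpha^*N)_I$ is an identity or a bundle projection, so Proposition~\ref{prop:approx} applies to $\alpha^*N$. It is a d\'ecollage, and $\C(\alpha^*N)=P\times_Q\C(N)$.

\begin{definition}\label{def:Sm}
Let $\Sm$ be the simplicial category whose objects are the pairs $(P,M)$ of a finite poset and a refined fibered $P$-manifold, with mapping spaces
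\[
\Sm\big((P,M),(Q,N)\big)=\bigsqcup_{\alpha\colon P\to Q}\Map^\infty(M,\alpha^*N).
\]
We regard $\Sm$ as an $\infty$-category. The formula of Recollection~\ref{rec:dec} is a simplicial functor from $\Sm$ to simplicial spaces, and it defines $\Exit\colon\Sm\to\Cat$.
\end{definition}

Any fibered manifold becomes refined when it is indexed by the components of the $M_p$, and this does not change its exit-path category.

\begin{theorem}\label{thm:ff}
The functor $\Exit\colon\Sm\to\Cat$ is fully faithful.
\end{theorem}

\begin{proof}
As $M$ is refined, $P$ is the poset of isomorphism classes of $\C(M)$. Every functor $\C(M)\to\C(N)$ therefore covers a unique map $\alpha\colon P\to Q$, and
\[
\Map(\C(M),\C(N))\simeq\bigsqcup_\alpha\Map_{/P}(\C(M),\C(\alpha^*N)).
\]
By Recollection~\ref{rec:dec}, the summand at $\alpha$ is the derived mapping space from $M$ to $\alpha^*N$. Now apply Proposition~\ref{prop:approx}.
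\end{proof}

\section{Realizing d\'ecollages by fibered manifolds}\label{sec:real}
We turn to the essential image. All manifolds in this section will be constructed as codimension zero subsets of Euclidean orthants, similarly to the neat embeddings of \cite{Laures}. The projections and collars are then given by coordinates, and no tangent bundles have to be matched.

\subsection{Presentations by inequalities}
An \emph{orthant} is a finite product of copies of $\R$ and $\R_+=[0,\infty)$. We denote the coordinates of the second kind by $t_r$. A map on an orthant is \emph{$\eps$-collared} if it is independent of $t_r$ on $\{t_r\le\eps\}$, for each $r$. It is \emph{collared} if this holds for some $\eps>0$.

\begin{definition}\label{def:regular}
Let $U$ and $V$ be orthants and let $B\subset U$ be compact. A finite family $\varphi=(\varphi_i)$ of smooth collared functions on $U\times V$ is \emph{regular over $B$} if
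\[
Z(\varphi)=\{x\in B\times V\mid\varphi_i(x)\le0\text{ for all }i\}
\]
is compact, and if at each of its points the $\varphi_i$ which vanish there have linearly independent differentials along $V$. We call these the \emph{vertical} differentials. If $U=B$ is a point, we call $Z(\varphi)$ a \emph{domain} in $V$.

A family of functions on $U\times\partial V$ is regular over $B$ if its restriction to each $U\times\{t_r=0\}$ is. The subset $Z(\varphi)\subset B\times\partial V$ is then defined by the same inequalities.
\end{definition}

If $B$ is a domain and $\varphi$ is a regular family on $U\times V$, then $Z(\varphi)\to B$ is a smooth bundle of compact manifolds with corners (Lemma~\ref{lem:ehresmann}).

\begin{notation}
Let $P=\{1<\dots<n\}$. Given $d_1,\dots,d_n\ge0$, consider the orthants
\[
U_q=\R^{d_1}\times\R_+\times\R^{d_2}\times\dots\times\R_+\times\R^{d_q}
\]
with coordinates $(x_1,t_1,x_2,\dots,t_{q-1},x_q)$. For $p<q$ we have $U_q=U_p\times\R_+\times V_{pq}$, where $t_p$ is the middle coordinate and $V_{pq}$ is an orthant. Let $\pi_p\colon U_q\to U_p$ be the projection, and put $U_{pq}=\{t_p=0\}=U_p\times V_{pq}$. We also allow $p=0$, letting $U_0=M_0$ be a point and $U_{0q}=V_{0q}=U_q$.
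\end{notation}

\begin{definition}\label{def:presentation}
A \emph{presentation} consists of numbers $d_q$, finite sets $\emptyset=K_0\subset K_1\subset\dots\subset K_n$, and smooth collared functions $\varphi^q_i\colon U_q\to\R$ for $i\in K_q$. Writing $M_q\subset U_q$ for the set on which all $\varphi_i^q$ are nonpositive, we require for $0\le p<q$:
\begin{enumerate}
\item[(P1)] $\varphi_i^q=\varphi^p_i\circ\pi_p$ on $U_{pq}$, for $i\in K_p$;
\item[(P2)] the family $(\varphi_i^q)_{i\in K_q\setminus K_p}$ on $U_{pq}=U_p\times V_{pq}$ is regular over $M_p$.
\end{enumerate}
\end{definition}

A presentation defines a fibered manifold with $M_{pq}=M_q\cap U_{pq}$ and $\pi_{pq}=\pi_p$. Indeed, $M_q$ is a domain by (P2) for $p=0$. By (P1), the face $M_{pq}$ is the set cut out over $M_p$ by the family in (P2), so it is a bundle over $M_p$. Rescaling the coordinates $t_p$ gives compatible collars.

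For a general finite poset $P$, we call a fibered $P$-manifold \emph{presented} if it arises in this way for some linear extension of $P$, with $M_I=\emptyset$ whenever $I$ is not a flag of $P$.

\subsection{The realization theorem}
The geometric input is the following lemma, whose proof we postpone to Section~\ref{sec:extension}. We write $\mathbb D_\delta\subset\R^m$ for the closed ball of radius $\delta$, and $z$ for the variable in $\R^m$.

\begin{lemma}\label{lem:extension}
Let $B\subset U$ be a domain, let $V$ be an orthant, and let $\varphi$ be a family on $U\times\partial V$ which is regular over $B$. Put $A=Z(\varphi)$. Let $E\to B$ be a smoothable Serre fibration and $g\colon A\to E$ a map over $B$. Then there are $m\ge0$, $\delta>0$ and a family $\hat\varphi$ on $U\times(V\times\R^m)$, regular over $B$, with the following properties.
\begin{enumerate}
\item On $U\times\partial V\times\R^m$, the family $\hat\varphi$ consists of the $\varphi_i$, the function $|z|^2-\delta^2$, and three copies of the constant $-1$. In particular, $Z(\hat\varphi)$ meets this set in $A\times\mathbb D_\delta$.
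\item The composite $A\times\mathbb D_\delta\to A\xrightarrow{g}E$ extends to a weak equivalence $Z(\hat\varphi)\to E$ over $B$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:real}
Let $D$ be a d\'ecollage over $P$ such that every $D_p$ is homotopy finite and every $D_{pq}\to D_p$ is smoothable. Then $D$ is weakly equivalent to a presented fibered $P$-manifold.
\end{theorem}

\begin{proof}
Choose a linear extension of $P$, and extend $D$ by $\emptyset$ to the new flags. Each new flag contains two consecutive elements which are incomparable in $P$, so the result is again a d\'ecollage. We may thus assume that $P=\{1<\dots<n\}$. We may also assume that $D$ is Reedy fibrant. Put $D_0=*$ and $D_{0q}=D_q$. The map $D_{0q}\to D_0$ is smoothable, since $D_q$ is homotopy finite.

We construct a presentation together with a weak equivalence $f\colon M\to D$. We use increasing induction on $q$ and, for fixed $q$, decreasing induction on $p=q-1,\dots,0$. At stage $(q,p)$ we define:
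\begin{itemize}
\item the functions $\varphi^q_i$ on $U_{pq}$, satisfying (P1) and (P2), and agreeing with the functions already defined on the $U_{rq}$, $r>p$;
\item weak equivalences $f_{Iq}\colon M_{Iq}\to D_{Iq}$, for all $I$ in the poset $\mathcal A$ of flags with maximum $p$, compatible with each other and with all components of $f$ defined earlier.
\end{itemize}
For $p=0$ we take $\mathcal A=\{\emptyset\}$. We begin the work on $q$ with $d_q=0$ and $K_q=K_{q-1}$, and enlarge both at every stage.

\textbf{Step 1: The boundary data.} For $i\in K_p$, define $\varphi_i^q$ on $U_{pq}$ by (P1). This agrees with the earlier faces, by (P1) for the pairs $p<r$ and $r<q$. The functions with $i\in K_q\setminus K_p$ are already defined on $U_p\times\partial V_{pq}$, which is the union of the orthants
\[
U_{pq}\cap U_{rq}=U_p\times V_{pr}\times V_{rq},\qquad p<r<q.
\]
On such an orthant they cut out, over $M_p$, the compact set $M_{rq}\cap U_{pq}$. At a point of this set, the vanishing functions with $i\in K_r\setminus K_p$ are independent along $V_{pr}$ and constant along $V_{rq}$. The vanishing functions with $i\in K_q\setminus K_r$ are independent along $V_{rq}$. Hence we have a family on $U_p\times\partial V_{pq}$ which is regular over $M_p$. Let $A$ be the set it cuts out.

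For $I\in\mathcal A$, the part of $A$ over $M_I$ is $A_I=\bigcup_{p<r<q}M_{Irq}$. Put
\[
E'_I=M_I\times_{D_I}D_{Iq},\qquad E=M_p\times_{D_p}D_{pq},
\]
and let $E_I$ be the part of $E$ over $M_I$. The composites $M_{Irq}\to D_{Irq}\to D_{Iq}$ agree on overlaps. They define maps $g_I\colon A_I\to E'_I$ over $M_I$, natural in $I$. For the smallest element of $\mathcal A$, this is a map $g\colon A\to E$. Since $D$ is a Reedy fibrant d\'ecollage, the natural maps $c_I\colon E_I'\to E_I$ are weak equivalences of Serre fibrations over $M_I$. By naturality, $c_Ig_I$ is the restriction of $g$.

\textbf{Step 2: The manifold.} The fibration $E\to M_p$ is smoothable. Apply Lemma~\ref{lem:extension} to $g$. We append $z$ to the coordinates $x_q$ and add four indices to $K_q$. On the earlier faces $U_{rq}$, we define the four new functions to be $|z|^2-\delta^2$ and three copies of $-1$. This replaces $M_{rq}$ with $M_{rq}\times\mathbb D_\delta$ and preserves (P1) and (P2). We replace $A$ with $A\times\mathbb D_\delta$ accordingly, and precompose the affected maps $f_J$ and $g_I$ with the projection.

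The family $\hat\varphi$ now defines the remaining functions on $U_{pq}$. It gives a bundle $M_{pq}\to M_p$ and a weak equivalence $e\colon M_{pq}\to E$ over $M_p$ which extends $g$.

\textbf{Step 3: The maps.} As $e$ is a weak equivalence of fibrations, it restricts to weak equivalences $e_I\colon M_{Iq}\to E_I$. We work in the projective model category of $\mathcal A^\op$-diagrams over $(M_I)_{I\in\mathcal A}$. There, $(c_I)$ is a weak equivalence between fibrant objects. The inclusion $(A_I)\to(M_{Iq})$ is a cofibration, because its relative latching map at $I$ is the inclusion of the union of faces
\[
A_I\cup\bigcup_{I\subsetneq J\in\mathcal A}M_{Jq}\subset M_{Iq}.
\]
By Lemma~\ref{lem:lifting}, the maps $g_I$ extend to natural weak equivalences $M_{Iq}\to E_I'$ over $M_I$. Let $f_{Iq}$ be the composite with $E'_I\to D_{Iq}$. The latter map is a weak equivalence, being the base change of $f_I$ along a fibration.

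The maps $f_{Iq}$ are compatible with truncations because they cover $f_I$. They are compatible with the inclusions of earlier corners because they extend $g_I$, and with each other by naturality in $I$. This completes stage $(q,p)$.
\end{proof}

\begin{corollary}\label{cor:image}
The essential image of $\Exit\colon\Sm\to\Cat$ consists of the geometric $\infty$-categories.
\end{corollary}

\begin{proof}
One inclusion is Lemma~\ref{lem:geometric}. Conversely, write a geometric $\infty$-category as $\C(D)$ over its poset of isomorphism classes. By the same lemma, Theorem~\ref{thm:real} applies to $D$. The resulting fibered manifold is refined.
\end{proof}

\subsection{The proof of Lemma~\ref{lem:extension}}\label{sec:extension}
Transversality in every fiber is not a generic condition, so general position is of no use here. Instead, we first find a large bundle of the right homotopy type which contains $A\times\mathbb D_\delta$. We then cut it down near $\partial V$, in such a way that only one of the relevant inequalities moves at a time.

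\begin{proof}[Proof of Lemma~\ref{lem:extension}]
\textbf{Step 1: The large bundle.} By Lemma~\ref{lem:embedded}, there is a single function $\omega$ on $U\times\R^m$, regular over $B$, together with a weak equivalence $h\colon W=Z(\omega)\to E$ over $B$. Since $A$ is a finite complex, Lemma~\ref{lem:lifting} gives a map $g'\colon A\to W$ over $B$ such that $hg'$ is homotopic to $g$ over $B$. Pushing along a fiberwise collar, we may assume that $g'$ takes values in $\{\omega<0\}$.

Write $g'(b,v)=(b,G(b,v))$, and extend $G$ continuously to $U\times V$. We may approximate it, uniformly on $A$, by a smooth collared map. A sufficiently close approximation is linearly homotopic to $g'$ within $\{\omega<0\}$. So we may assume that $G\colon U\times V\to\R^m$ is smooth and collared. Put
\[
\omega_1(b,v,z)=\omega(b,z+G(b,v)),
\]
and choose $\delta>0$ such that $\omega_1<0$ on $A\times\mathbb D_\delta$. From now on, we regard the $\varphi_i$ as functions on $U\times\partial V\times\R^m$ and count $|z|^2-\delta^2$ among them. They form a regular family which cuts out $A\times\mathbb D_\delta$.

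Choose $\eps>0$ such that $\omega_1$ and all $\varphi_i$ are $\eps$-collared. Let $\vartheta\ge0$ be a smooth convex function on $\R_+$ which vanishes precisely on $[0,\eps]$. Writing $v=(x,(t_r)_r)$, put
\[
\omega_2(b,v,z)=|x|^2+\sum_r\vartheta(t_r)-R,
\]
where $R>0$ is so large that $\omega_2<0$ on $A\times\mathbb D_\delta$. Here and below, $t_r$ ranges over the half-line coordinates of $V$.

The inequality $\omega_2\le0$ defines a compact convex set $Q\subset V$, and $d\omega_2\neq0$ where $\omega_2=0$. The function $\omega_2$ is independent of $z$, while $\omega_1$ has a nonzero $z$-derivative at its zeros over $B$. Hence $(\omega_1,\omega_2)$ is regular over $B$. The shear $z\mapsto z+G(b,v)$ identifies $Z^+:=Z(\omega_1,\omega_2)$ with $Q\times W$. It follows that
\[
e^+\colon Z^+\to E,\qquad e^+(b,v,z)=h(b,z+G(b,v))
\]
is a weak equivalence. Its restriction to $A\times\mathbb D_\delta$ is homotopic over $B$ to the composite in claim (2).

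\textbf{Step 2: A time function.} Choose a smooth function $\sigma\colon\R_+\to[0,1]$ with $\sigma(0)=0$, with $\sigma'>0$ on $[0,\eps)$, and with $\sigma=1$ on $[\eps,\infty)$. Put $s=\prod_r\sigma(t_r)$. Then $s=0$ precisely on $\partial V$, and $s<1$ precisely if some $t_r<\eps$. The function $s$ has two further properties.
\begin{enumerate}
\item[(a)] At each point with $0<s<1$, there is an $r$ such that $\partial s/\partial t_r>0$, while $\partial/\partial t_r$ annihilates all $\eps$-collared functions. Indeed, any $r$ with $t_r<\eps$ will do.
\item[(b)] Put $H=\{s=\frac12\}$. There is a homeomorphism $\{0<s<1\}\cong H\times(0,1)$ under which $s$ is the second coordinate and all $\eps$-collared functions depend only on the first. Indeed, let $c>0$ act on the coordinates $t_r<\eps$ by replacing $\sigma(t_r)$ with $\sigma(t_r)^c$, and trivially on all other coordinates. This continuous action preserves $\eps$-collared functions and replaces $s$ with $s^c$.
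\end{enumerate}
The $\varphi_i$ extend uniquely to smooth $\eps$-collared functions on $\{s<1\}$. Let $A'$ be the subset of $\{s<1\}$ which they cut out over $B$. Setting a suitable coordinate $t_r<\eps$ to zero moves any point of $A'$ into $A\times\mathbb D_\delta$, without changing the values or differentials of $\eps$-collared functions. Consequently, $\omega_1$ and $\omega_2$ are negative on $A'$. Furthermore, by compactness of $A\times\mathbb D_\delta$, there is an $\eta>0$ such that
\begin{equation}\label{eq:eta}
\text{at each point of $A'$, the $\varphi_i$ with $\varphi_i\ge-2\eta$ have independent vertical differentials.}
\end{equation}

\textbf{Step 3: Rounding the corners of $A'$.} Choose a smooth function $\mu\colon\R\to[0,1]$ which vanishes on $(-\infty,0]$, has positive derivative on $(0,\eta)$, and equals $1$ on $[\eta,\infty)$. On $\{s<1\}$, put
\[
\Psi=\tfrac32-\prod_i\mu(-\varphi_i).
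\]
This function is positive and $\eps$-collared. Where $\Psi\le1$, all $\varphi_i$ are negative. At a point over $B$ with $\Psi=1$, the product equals $\frac12$, so at least one $\varphi_i$ lies in $(-\eta,0)$. There, $d\Psi$ is a linear combination, with positive coefficients, of the $d\varphi_i$ with $\varphi_i\in(-\eta,0)$. By \eqref{eq:eta}, the vertical differential of $\Psi$ is nonzero at such a point.

\textbf{Step 4: The family.} Choose smooth functions $\beta,\gamma\colon[0,1]\to[0,1]$ as follows. The function $\beta$ is $0$ on $[0,\frac13]$ and $1$ on $[\frac23,1]$. The function $\gamma$ is $0$ outside $(\frac16,\frac56)$, is $1$ on $[\frac13,\frac23]$, and has nonzero derivative on $(\frac16,\frac13)\cup(\frac23,\frac56)$. Let $\hat\varphi$ consist of
\[
\hat\varphi_i=(1-\beta(s))\varphi_i-\beta(s),\qquad
\hat\omega_j=\beta(s)\omega_j-(1-\beta(s)),\qquad
\hat\psi=\gamma(s)\Psi-1,
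\]
where $j=1,2$. The functions $\hat\varphi_i$ and $\hat\psi$ equal $-1$ for $s\ge\frac56$, so they extend smoothly over $\{s=1\}$. For $s\le\frac16$, the family consists of the $\varphi_i$ and three copies of $-1$. This proves claim (1). Since $s\le\sigma(t_r)$, it also shows that the family is $\eps'$-collared for some $\eps'\le\eps$.

Put $Z=Z(\hat\varphi)$. Over $B$, all $\varphi_i$ and $\omega_j$ are negative on $\{\Psi\le1\}$. Hence $Z$ is given by
\begin{equation}\label{eq:Z}
A'\cap\{\gamma(s)\Psi\le1\}\ \text{ for }s\le\tfrac23,\qquad
Z^+\cap\{\gamma(s)\Psi\le1\}\ \text{ for }s\ge\tfrac13.
\end{equation}
In particular, $Z$ is a closed subset of $Z^+$, and thus compact.

We verify regularity at a point of $Z$. If $\frac13\le s\le\frac23$, then only $\hat\psi$ can vanish, and $d\hat\psi=d\Psi$. This case is covered by Step~3. Otherwise, the members of the family other than $\hat\psi$ agree near the point with the $\varphi_i$ or with the $\omega_j$, apart from copies of $-1$. Those which vanish therefore have independent vertical differentials, and they are annihilated by the vector $\partial/\partial t_r$ of (a) if $0<s<1$. If $\hat\psi$ vanishes as well, then $0<\gamma(s)<1$, and
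\[
\partial\hat\psi/\partial t_r=\gamma'(s)\,\Psi\,\partial s/\partial t_r\neq0.
\]
So the vertical differential of $\hat\psi$ is independent of the others.

\textbf{Step 5: The homotopy type.} We claim that $Z\subset Z^+$ is a homotopy equivalence. Both are bundles over $B$, so we may work in a single fiber, which we suppress from the notation. The homotopy which replaces each $t_r$ with $\max(t_r,u\eps')$, for $0\le u\le1$, preserves both spaces. We may therefore delete $\{s=0\}$ from them. We use the subscripts $\ge$ and $\le$ for the parts with $s\ge\frac12$ and $s\le\frac12$, and move points along the lines of (b).

First, $Z^+$ deformation retracts onto $Z^+_\ge$. Next, $\gamma$ is nonincreasing on $[\frac12,1]$. By \eqref{eq:Z}, increasing $s$ thus deforms both $Z_\ge$ and $Z^+_\ge$ onto $Z^+\cap\{s\ge\frac56\}$. It remains to show that $Z_\ge\subset Z$ is a homotopy equivalence.

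Put $A_H=A'\cap H$ and $A_H^-=\{\Psi\le1\}\cap H$. Then
\[
Z_\le=\{(y,s)\in A_H\times(0,\tfrac12]\mid\gamma(s)\Psi(y)\le1\}.
\]
Decreasing $s$ deforms this space onto $A_H\times(0,\frac16]$, so its projection to $A_H$ is a homotopy equivalence. It meets $Z_\ge$ in $A_H^-$, which has the collar $A_H^-\times[\frac13,\frac12]$ in $Z_\le$. Hence it suffices to show that $A_H^-\subset A_H$ is a homotopy equivalence.

By (a), $H$ is a smooth hypersurface, and the independence in \eqref{eq:eta} persists on it. A partition of unity therefore gives a vector field $\xi$ near the compact set $A_H\subset H$, with $\xi\varphi_i=-1$ at all points of $A_H$ where $\varphi_i\ge-\eta$. Its forward flow preserves $A_H$ and does not increase $\Psi$, so it also preserves $A_H^-$. After time $\eta$, all $\varphi_i$ are at most $-\eta$, and then $\Psi=\frac12$. Thus the flow carries $A_H$ into $A_H^-$, which proves the claim.

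\textbf{Step 6: The map.} By Steps~1 and~5, $e^+|_Z$ is a weak equivalence over $B$, and its restriction to $A\times\mathbb D_\delta$ is homotopic over $B$ to the required map. The inclusion $A\times\mathbb D_\delta\subset Z$ is a cofibration, being the inclusion of a union of faces, and $E\to B$ is a Serre fibration. The homotopy therefore extends to a homotopy of $e^+|_Z$ over $B$. Its endpoint proves claim (2).
\end{proof}

\section{Whitney stratified sets}\label{sec:whitney}
It remains to pass from presentations to classical stratified sets. We first treat the unfibered faces as additional strata (Section~\ref{sec:embed}), and then eliminate them (Section~\ref{sec:closing}). Examples follow in Section~\ref{sec:examples}.

\subsection{Embedding the blow-down}\label{sec:embed}

\begin{construction}\label{con:Y}
Let $M$ be a presented fibered manifold. Put $\tau_0=1$ and $\tau_p=t_1\cdots t_p$. Define maps from the $U_q$ to the Euclidean space of dimension $\dim U_n$ by
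\[
\Phi_q(x_1,t_1,\dots,x_q)=(x_1,\ \tau_1,\ \tau_1x_2,\ \tau_2,\ \dots,\ \tau_{q-1},\ \tau_{q-1}x_q,\ 0,\dots,0).
\]
The map $\Phi_q$ sends the interior of $U_q$ diffeomorphically onto an open subset of a linear subspace $L_q$, and these open subsets are pairwise disjoint. On $U_{pq}$ we have $\Phi_q=\Phi_p\pi_p$. Hence the $\Phi_q$ induce a homeomorphism from $\bl(M)$ onto a compact set $Y$.

For $S\subset K_q$, let $Y_{q,S}$ be the image of the set of those $x\in M_q$ with all $t_p>0$ at which precisely the $\varphi^q_i$ with $i\in S$ vanish. By (P2) for $p=0$, these sets are submanifolds, and they partition $Y$. We put $Y^\circ=\bigcup_qY_{q,\emptyset}$.
\end{construction}

\begin{lemma}\label{lem:whitney}
The partition of $Y$ into the $Y_{q,S}$ satisfies Whitney's condition \textup{(b)}.
\end{lemma}

\begin{proof}
Let $y_k\in Y_{q,S}$ and $y_k'\in Y_{p,S'}$ converge to $y\in Y_{p,S'}$, and suppose that the tangent spaces of $Y_{q,S}$ at $y_k$ converge to $T$. We have to show that every limit of the directions of $y_k-y_k'$ lies in $T$. Necessarily $p\le q$. For $p=q$, the situation is locally diffeomorphic to that of two open faces of an orthant, where the claim is clear.

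Let $p<q$. Write $y_k=\Phi_q(b_k,u_k,v_k)$ with respect to $U_q=U_p\times\R_+\times V_{pq}$. After passing to a subsequence, $(b_k,u_k,v_k)$ converges to a point $(b,0,v)\in M_{pq}$, where $b$ is interior to $U_p$ and $\Phi_p(b)=y$. We have
\[
\Phi_q(b',u,v')=\Phi_p(b')+u\,\Theta(b',v'),
\]
where $\Theta$ is smooth and takes values in $L_p^\perp$. One of its coordinates is $\tau_{p-1}$, so $\Theta(b,v)\neq0$.

Let $\Sigma\subset U_p$ be the common zero set of the $\varphi^p_i$ with $i\in S\cap K_p$. By (P1) and collaredness, $b_k\in\Sigma$ for large $k$. Hence $b\in\Sigma$, so that $S\cap K_p\subset S'$, and $\Sigma$ is a submanifold near $b$. Let $T'$ be the tangent space of $\Phi_p(\Sigma)$ at $y$.

Since the functions are collared, $\Theta(b_k,v_k)$ is tangent to $Y_{q,S}$ at $y_k$ for large $k$. Thus $\Theta(b,v)\in T$. Next, let $\xi$ be tangent to $\Sigma$ at $b$, and choose $\xi_k\to\xi$ tangent to $\Sigma$ at $b_k$. The $\varphi_i^q$ with $i\in S\setminus K_p$ have independent differentials along $V_{pq}$ at $(b,0,v)$. So there are bounded vectors $\zeta_k$ such that $(\xi_k,0,\zeta_k)$ is annihilated by all $d\varphi_i^q$ with $i\in S$. Its image under $d\Phi_q$ is $d\Phi_p(\xi_k)+O(u_k)$. It follows that $T'\subset T$.

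Finally, consider the orthogonal decomposition
\[
y_k-y_k'=\big(\Phi_p(b_k)-y_k'\big)+u_k\,\Theta(b_k,v_k).
\]
The first summand is a secant of the submanifold $\Phi_p(\Sigma)$ between points which tend to $y$. Its directions therefore accumulate in $T'$. By orthogonality, the directions of the sum accumulate in $T'+\R\,\Theta(b,v)\subset T$.
\end{proof}

\begin{lemma}\label{lem:interior}
The inclusion $Y^\circ\subset Y\cong\bl(M)$ is a homotopy equivalence of $P$-stratified spaces.
\end{lemma}

\begin{proof}
By induction on $q$, we construct vector fields $\xi^q$ on $M_q$ with two properties. Along each face $M_{pq}$, the field $\xi^q$ is tangent to the face and projects to $\xi^p$. Wherever $\varphi_i^q=0$, we have $\xi^q\varphi^q_i<0$.

These conditions are convex, so it suffices to satisfy them near a given point $x$. Let $p$ be the largest index with $t_p(x)=0$, or $0$ if there is none. By (P2), there is a vector $\zeta$ along $V_{pq}$ with $\zeta\varphi_i^q(x)<0$ for all $i\in K_q\setminus K_p$ such that $\varphi_i^q(x)=0$. By (P1) and collaredness, the field $(\xi^p,0,\zeta)$ has both properties near $x$. For $p=0$, we just take $\zeta$.

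The forward flows of the $\xi^q$ preserve the faces $M_{pq}$ and their complements, and commute with the projections. They thus induce a stratum-preserving homotopy of $\bl(M)$. It preserves $Y^\circ$ and carries $Y$ into $Y^\circ$ at every positive time.
\end{proof}

\begin{theorem}\label{thm:full}
An $\infty$-category is geometric if and only if it is equivalent to a full subcategory of the exit-path category of a compact Whitney stratified set.
\end{theorem}

\begin{proof}
Such full subcategories are geometric by Recollection~\ref{rec:whitney}, Proposition~\ref{prop:links} and Lemma~\ref{lem:geometric}.

Conversely, a geometric $\infty$-category is of the form $\C(M)$ for a presented fibered $P$-manifold $M$, by Theorem~\ref{thm:real}. Stratify the set $Y$ of Construction~\ref{con:Y} by the components of the $Y_{q,S}$. This is a Whitney stratification by Lemma~\ref{lem:whitney}. A simplex of $\Exit(Y)$ with vertices in $Y^\circ$ lies entirely in $Y^\circ$, and so defines a simplex of $\Sing_P(Y^\circ)$. Conversely, the strata of a $P$-stratified simplex are connected, so every simplex of $\Sing_P(Y^\circ)$ arises in this way. Hence $\Sing_P(Y^\circ)$ is a full subcategory of $\Exit(Y)$. By Lemma~\ref{lem:interior} and Proposition~\ref{prop:links}, its d\'ecollage is weakly equivalent to $M$.
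\end{proof}

\subsection{Closing up and passing to retracts}\label{sec:closing}
To remove the unfibered faces, we turn each inequality into an equation. This is a stratified form of the moment-angle construction (compare \cite{DJ}).

\begin{proposition}\label{prop:closing}
Let $\C$ be geometric and $k\ge0$. There is a compact Whitney stratified set $Y$ with a functor $\Exit(Y)\to\C$ which has a section and induces an equivalence of homotopy $k$-categories.
\end{proposition}

\begin{proof}
Write $\C\simeq\C(M)$ with $M$ presented, and let $m\ge k+2$. For each $i\in K_q\setminus K_{q-1}$, append a variable $y_i\in\R^m$ to $x_q$. Put
\[
\tilde\varphi^q_i=\varphi_i^q+|y_i|^2,\qquad i\in K_q.
\]
These functions again form a presentation. Property (P1) and compactness are clear. For the independence in (P2), consider the $\tilde\varphi^q_i$ which vanish at a given point. Those with $y_i\neq0$ have a nonzero derivative in the variable $y_i$, on which no other function depends. For those with $y_i=0$ we have $\varphi^q_i=0$, and they are independent by (P2) for $M$.

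Let $N_q$ be the common zero set of all $\tilde\varphi^q_i$. By (P1) and Lemma~\ref{lem:ehresmann}, these corners form a closed fibered manifold $N$. In the notation of Construction~\ref{con:Y} for the new presentation, its blow-down is the compact set $\bigcup_qY_{q,K_q}$. We take this set as $Y$. It is Whitney stratified by Lemma~\ref{lem:whitney}. Splitting strata into their components does not change the stratified simplices, so $\Exit(Y)\simeq\C(N)$ by Proposition~\ref{prop:links}.

Forgetting the $y_i$ gives a natural map $N\to M$. Fix a unit vector $e\in\R^m$. Then $y_i=\sqrt{-\varphi^q_i}\;e$ defines a continuous section, which is natural by (P1). The point preimages of $N_I\to M_I$ are products of spheres $S^{m-1}$. By Smale's Vietoris theorem \cite{Smale}, a surjection of compact polyhedra with locally contractible, $(m-2)$-connected point preimages is $(m-1)$-connected.

The mapping spaces of $\C(D)$ are the path spaces of the $D_p$ and the homotopy fibers of the maps $D_{pq}\to D_p\times D_q$. Hence $\C(N)\to\C(M)$ is essentially surjective and $(m-2)$-connected on mapping spaces, which proves the last claim.
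\end{proof}

\begin{theorem}\label{thm:retract}
The four conditions in Main Result~\ref{main:C} are equivalent.
\end{theorem}

\begin{proof}
Assume (1), and write $\C=\C(D)$. Then all $D_p$ and all local links are finitely dominated. Let $T$ be the d\'ecollage with $T_I=(S^1\times S^1)^I$, whose structure maps are the projections, and put $D'=D\times T$. The base point of the torus exhibits $D$ as a retract of $D'$.

By Recollection~\ref{rec:dww}(3), each $D_p'$ is homotopy finite. The map $D'_{pq}\to D'_p$ has the form $E\times S^1\to D_p'$, where $E=D_{pq}\times T_p\times S^1$. The homotopy fibers of $E\to D'_p$ are products of local links with $S^1$, and hence homotopy finite. By Recollection~\ref{rec:dww}(2), the map $D'_{pq}\to D'_p$ is smoothable. So $\C(D')$ is geometric, and Proposition~\ref{prop:closing} gives (2).

Condition (2) implies (3) by \cite{NV}, and (3) implies (4) by definition. Finally, the strata of a compact $C^0$-stratified space are finitely dominated, and its local links are the strata of its geometric links, which are again compact and $C^0$-stratified \cite[Sec.~3]{Volpe}. Its exit-path category therefore satisfies (1). This condition passes to retracts, since $\C_0$ and the fibers of $\src$ are functorial.
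\end{proof}

\subsection{Examples}\label{sec:examples}
We begin with two cases in which the obstructions vanish.

\begin{example}
Suppose that $\C$ has finitely many isomorphism classes of objects, contractible endomorphism spaces and homotopy finite mapping spaces. Then $\C_0$ is a finite set, so $\C$ is geometric, whatever its composition may be.
\end{example}

\begin{example}
Every finite ordinary category $\mathcal G$ in which all endomorphisms are invertible is the homotopy category of $\Exit(Y)$, for some compact Whitney stratified set $Y$. To see this, let $P$ be the poset of objects of a skeleton. For each $p$, choose a highly connected closed manifold $W_p$ with a free action of $\operatorname{Aut}(p)$, for instance a Stiefel manifold. For $I=\{p_0<\dots<p_k\}$, put
\[
D_I=\Big(\prod_jW_{p_j}\times\prod_{j<k}\mathcal G(p_j,p_{j+1})\Big)\Big/\prod_j\operatorname{Aut}(p_j).
\]
This is a d\'ecollage of closed manifolds in which $D_{pq}\to D_p$ is a smooth bundle. It has a highly connected map to the d\'ecollage of $\mathcal G$, which is given by the same formula with $E\!\operatorname{Aut}(p)$ in place of $W_p$. Now apply Proposition~\ref{prop:closing} to $\C(D)$.
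\end{example}

Next, we show that finiteness of a layered $\infty$-category implies neither (G2) nor (G3).

\begin{example}
A map $E\to B$ of finite complexes defines a d\'ecollage $B\leftarrow E\to*$ over $[1]$. The associated $\infty$-category is finite, being the pushout $B\cup_E(E\times[1])\cup_E*$. It is geometric if and only if $E\to B$ is smoothable.
\begin{enumerate}
\item For $*\to S^1$, the local link is $\mathbb Z$. Thus (G2) fails, and so do the conditions of Main Result~\ref{main:C}.
\item The fibration $S^3\to E\to S^3$ classified by the generator of $\pi_5(S^3)$ is not smoothable \cite[Sec.~1]{KW}. The resulting $\infty$-category has strata $S^3$ and $*$, and local link $S^3$. It is a retract of the exit-path category of a compact Whitney stratified set, but is not a full subcategory of any.
\end{enumerate}
\end{example}

Lastly, (G3) separates the smooth theory from the topological one, even if corners are allowed on the smooth side.

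\begin{example}
We use a construction with $h$-cobordisms which goes back to \cite{Milnor61}. See \cite{Milnor66} for the facts about torsion. The Whitehead group of $\mathbb Z/5$ is infinite cyclic, with trivial involution. Let $F$ be the wedge of $S^3$ and a finite complex with fundamental group $\mathbb Z/5$. A nontrivial unit of the group ring, applied to the summand $S^3$, defines a self-equivalence $\theta$ of $F$ which is the identity on $\pi_1$ and has torsion $\tau\neq0$.

Let $W$ be a smooth regular neighborhood of $F$ in a Euclidean space of large even dimension, and put $L=\partial W$. Then $\theta$ is represented by an embedding of $W$ into its interior. The complement is an $h$-cobordism from $L$ to $L$ with torsion $\tau$. By the duality formula, the induced self-equivalence $h$ of $L$ has torsion $\pm2\tau\neq0$. It is the identity on $\pi_1$.

Starting from either end, we may identify the interior of the $h$-cobordism with $L\times\R$. This gives an end-preserving homeomorphism of $L\times\R$ in the homotopy class of $h$. It extends to the suspension of $L$. The mapping torus $X$ of this extension is a compact topological pseudomanifold with two singular circles. Over either circle, the homotopy link is equivalent to the mapping torus of $h^{\pm1}$. This fibration is not smoothable, by an observation of Goodwillie recorded in \cite[Sec.~1]{KW}. Indeed, diffeomorphisms have zero torsion, while the torsion of $h$ is unchanged under conjugation by homotopy equivalences, as $h$ acts trivially on $\pi_1$. So $\Exit(X)$ satisfies (G1) and (G2), but not (G3).
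\end{example}

\appendix
\section{Tools from differential topology and homotopy theory}
The following three facts are standard. We record them in the form in which they were used.

\subsection{Bundles cut out by inequalities}

\begin{lemma}\label{lem:ehresmann}
Let $B\subset U$ be a domain, and let $\varphi$ be a family on $U\times V$ which is regular over $B$. Then $Z(\varphi)\to B$ is a smooth bundle of compact manifolds with corners. The local trivializations may be chosen to preserve the faces $\{\varphi_i=0\}$ and the faces $\{t_r=0\}$ coming from $V$.
\end{lemma}

\begin{proof}
Where $t_r=0$, collaredness gives $\partial\varphi_i/\partial t_r=0$. Hence, near any point of $Z(\varphi)$, the coordinates of $U$, the vanishing $\varphi_i$ and the vanishing coordinates $t_r$ of $V$ are part of a coordinate system. In particular, $Z(\varphi)$ is a manifold with corners, and the same holds for $B$. By a partition of unity, there is a connection on $Z(\varphi)\to B$ which is tangent to all the faces in question. Parallel transport exists by compactness. Transport along the rays in a convex chart of $B$ gives a local trivialization.
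\end{proof}

\begin{lemma}\label{lem:embedded}
Let $B\subset U$ be a domain and $E\to B$ a smoothable Serre fibration. Then there is a function $\omega$ on some $U\times\R^m$, regular over $B$, together with a weak equivalence $Z(\omega)\to E$ over $B$.
\end{lemma}

\begin{proof}
The domain $B$ is a retract of an open neighborhood $O$ in the Euclidean space containing $U$. Pull a bundle of compact manifolds equivalent to $E$ back to $O$, and make its transition functions smooth. Attach an external collar to the fibers. After shrinking $O$, we may embed the result fiberwise into $O\times\R^m$. A closed fiberwise tubular neighborhood of the original bundle, with rounded corners, is a fiber homotopy equivalent bundle of compact submanifolds of codimension zero. It is of the form $\{\omega'\le0\}$, where $\omega'$ is smooth and has $0$ as a regular value on each fiber.

Multiply $\omega'$ by a function with compact support in $O$ which equals $1$ near $B$, and extend it by zero. Then precompose with a smooth self-map of $U$ which collapses small collars. This map preserves $B$ and is homotopic to the identity on $B$. The resulting function $\omega$ is regular over $B$, and $Z(\omega)$ is weakly equivalent to $E$ over $B$. The equivalence is represented by a map, since $Z(\omega)$ is cofibrant and $E\to B$ is a fibration.
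\end{proof}

\subsection{Lifting along a weak equivalence}

\begin{lemma}\label{lem:lifting}
In a model category, let $i\colon A\to Z$ be a cofibration and $c\colon E'\to E$ a weak equivalence between fibrant objects. Let $g\colon A\to E'$ and $e\colon Z\to E$ satisfy $ei=cg$. Then there is a map $f\colon Z\to E'$ such that $fi=g$ and $cf$ is homotopic to $e$. If $e$ is a weak equivalence, so is $f$.
\end{lemma}

\begin{proof}
In the model category of objects under $A$, the object $Z$ is cofibrant, and $c$ is a weak equivalence between fibrant objects. Hence $c$ induces a bijection on homotopy classes of maps out of $Z$, which gives $f$. A map homotopic to a weak equivalence is a weak equivalence, so the last claim follows by two-out-of-three.
\end{proof}

\end{document}
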